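\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title{A Jordan curve bounding a continuous family of area-minimising discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Jordan curve in $\R^3$, smooth except at one point, which bounds a continuous one-parameter family of embedded discs of least area. The discs foliate an open set and minimise area among oriented surfaces of every genus. For a curve which is smooth everywhere this is known to be impossible. As an application, we obtain a least gradient problem on a convex domain in $\R^3$ with continuous solutions which differ on an open set where none of them is locally constant.
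\end{abstract}

\maketitle

\section{Introduction}

Given a Jordan curve $\Gamma\subset\R^3$, the oriented Plateau problem reads
\begin{equation}\label{PP}\tag{PP}
\min\{\Area(M):\ M \text{ is an oriented surface},\ \partial M=\Gamma\}.
\end{equation}
By an oriented surface we mean a compactly supported integer rectifiable current, so there is no restriction on the topology. When $\Gamma$ bounds a region $D$ on the boundary of a convex domain, Problem \eqref{PP} corresponds to the least gradient problem with boundary datum $\chi_D$.

A classical question, see \cite{Cou} and \cite{Nit}, is whether the solutions of the Plateau problem for a single Jordan curve can form a continuous family. The known results fall into three groups.

(1) For regular curves there are only finitely many surfaces of least area. Tomi \cite{Tom} proved this for discs spanning an analytic curve, and Hardt and Simon \cite{HS} proved it for Problem \eqref{PP} and every smooth curve. Extensions can be found in \cite{Mor3} and \cite{Bee}.

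(2) A curve with one singular point can bound uncountably many minimal discs. This was suggested by L\'evy and Courant \cite{Cou}. White \cite{Whi} constructed such a curve with uncountably many embedded stable discs of the same area. These examples arise from infinitely many discrete choices, and they do not produce an arc of solutions.

(3) Continuous families were found by means of rotational symmetry for boundaries with several components \cite{Mor2}, \cite{GH}, and for a curve in $\R^4$ \cite{Mor1}. Very recently, a smooth Jordan curve in $\R^3$ bounding a one-parameter family of minimal discs was constructed in \cite{Pre}, in answer to a question of Yau. By (1), such a family cannot consist of solutions to Problem \eqref{PP}.

To our knowledge, the question for surfaces of least area has remained open. We settle it in Theorem \ref{thm:main}: \emph{there is a Jordan curve in $\R^3$, smooth except at one point, for which a continuous family of embedded discs solving Problem \eqref{PP} foliates an open set.} By (1), the singular point cannot be removed. We do not claim that the curve has finite length near this point. In Corollary \ref{cor:lg} we deduce that the description of nonuniqueness in the least gradient problem given in \cite[Theorem 1.1]{Gor} requires an additional assumption in dimension three.

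The construction starts from a foliation by minimisers whose boundaries differ only along a short arc. We replace the moving arc by one fixed, rapidly oscillating arc. On average, the oscillations impose a contact angle which depends on the position, and we choose them so that every leaf has the correct angle. The remaining error is absorbed by a much smaller motion of the boundary along a new arc. This step is carried out in Section \ref{sec:osc} and iterated in Section \ref{sec:limit}. The main difficulty is that convergence of the minimisers does not exclude small gaps in the new family, so we also have to prove convergence of their Jacobi fields.

Several ingredients have earlier counterparts. Baldo and Modica \cite{BM} used boundary data oscillating at infinitely many scales to obtain nonuniqueness of generalised minimal graphs. Effective contact angles appear in the homogenisation of wetting problems \cite{AD}. The local model of our surfaces near the oscillating arc is a graph with infinite boundary values as in \cite{JS}, and the Robin term in the limit of the Jacobi equation is a capacitary term of the kind studied in \cite{CM}.

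\section{Preliminaries}

\subsection{Area-minimising surfaces}

Let $\Omega\subset\R^3$ be open and convex, and let $D\subset\partial\Omega$ be a region bounded by a smooth embedded curve $\Gamma$, possibly disconnected. A \emph{minimiser} for $\Gamma$ is a locally area-minimising current of the form $M=\partial[E]-[D]$, where $E\subset\Omega$. We write $\nu$ for its unit normal, which points out of $E$. If $\Omega$ is bounded and $\Gamma$ is a Jordan curve, then minimisers exist and are precisely the solutions to Problem \eqref{PP}. We use the following standard form of the regularity and compactness theory.

\begin{theorem}[\cite{Fed}, \cite{All}, \cite{HS}]\label{thm:reg}
Every minimiser is a smooth embedded surface of multiplicity one with boundary $\Gamma$. Suppose that the convex sets $\Omega_j$ and the currents $[D_j]$ converge locally. Then any corresponding minimisers have a subsequence converging to a locally area-minimising current of the same form. The convergence is smooth, up to the boundary and with multiplicity one, in every open set which the curves $\Gamma_j$ avoid or in which they converge smoothly.
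\end{theorem}

By the maximum principle and the Hopf lemma, a component of a minimiser which does not lie in a supporting plane of $\Omega$ has its interior in $\Omega$ and is transversal to the supporting planes along its boundary. We also use the \emph{comparison principle}: if $\Omega$ is bounded, $D\subset D'$, and one of the corresponding minimising sets $E,E'$ is unique, then $E\subset E'$. Indeed, $E\cap E'$ and $E\cup E'$ are minimising for $D$ and $D'$ respectively.

\subsection{Jacobi fields and minimal graphs}

A Jacobi field on a minimal surface $M$ is a solution of $\Delta_M\psi+|A|^2\psi=0$. We call a compact $M$ \emph{nondegenerate} if no nonzero Jacobi field vanishes on $\partial M$.

Let $\psi$ be a Jacobi field which is smooth up to the boundary and positive in the interior. By the Hopf lemma, locally $\psi\ge c\operatorname{dist}(\cdot,\partial M)$. Let $g$ be smooth and compactly supported, and let $g|_{\partial M}$ have its support in $\{\psi>0\}$. Testing the equation with $g^2/\psi$ gives Picone's identity
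\begin{equation}\label{eq:picone}
\int_M |\nabla g|^2-|A|^2g^2=\int_M\psi^2\Big|\nabla\frac g\psi\Big|^2+\int_{\partial M\cap\{\psi>0\}}g^2\,\frac{\partial_n\psi}{\psi}.
\end{equation}

We use coordinates $(x,s,y)$ in $\R^3$ and identify intervals of $\R$ with segments of the $s$-axis. For a graph $y=u(x,s)$ we write
\[
W=\sqrt{1+|\nabla u|^2},\qquad \nu=\frac{(-\nabla u,1)}{W},\qquad a(u)=\frac1W\Big(\mathrm{Id}-\frac{\nabla u\otimes\nabla u}{W^2}\Big).
\]
The minimal surface equation is $\dv(\nabla u/W)=0$. Its linearisation is $\dv(a(u)\nabla w)=0$, which holds exactly when $w\nu_y$ is a Jacobi field. Note that $0<a(u)\le\mathrm{Id}$ and
\begin{equation}\label{eq:intrinsic}
a(u)\nabla w\cdot\nabla w\,dx\,ds=\nu_y^2\,|\nabla_Mw|^2\,d\mathcal H^2 .
\end{equation}
On a smooth bounded convex domain, the minimal surface equation with smooth boundary values has a unique solution. It is smooth up to the boundary, it depends smoothly on the data, and its graph is the only area-minimising surface with that boundary. For the Dirichlet problem and for the gradient and Schauder estimates we refer to \cite{GT}. We also use the estimate of Heinz \cite{Hei}: a minimal graph over a disc of radius $r$ satisfies $|A|\le C/r$ over the centre.

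\subsection{Technical lemmas}

Set $I_k=(4^{-k}/2,\,4^{-k})$ for $k\ge1$. Fix a smooth function $\beta_1\ge0$ with $\{\beta_1>0\}=I_1$. The first lemma provides a surface which responds strongly to a small motion of its boundary.

\begin{lemma}\label{lem:base}
There exist a bounded convex domain $\Omega$, a smooth Jordan curve $\Gamma_0\subset\partial\Omega$ and $h_0>0$ with the following properties.

(i) $\Gamma_0$ has exactly one minimiser $M_0$, and it is a nondegenerate disc.

(ii) In the box $(-4,4)^2\times(-h_0,h_0)$ we have $\Omega=\{x>0\}$, the curve $\Gamma_0$ is the $s$-axis, and the minimising set is the subgraph of a smooth function $u_*$ with $|u_*|<h_0/2$.

(iii) Consider the Jacobi field on $M_0$ which equals $\beta_1\nu_y$ on $I_1$ and vanishes on the rest of $\Gamma_0$. If we write it as $v\nu_y$ in the box, then $a(u_*)\nabla v\cdot e_x>0$ on $\overline{I_1}$.
\end{lemma}

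\begin{proof}
1. We begin in coordinates $(X_1,X_2,X_3)$. Let $G$ be the square $(-1,1)^2$ with its corners rounded smoothly and symmetrically. Take the four vertical segments $|X_3|\le L$ over the midpoints of its sides. Join them on $\partial G\times\R$, alternately at heights in $[L,L+1]$ and in $[-L-1,-L]$, into a smooth Jordan curve $\Gamma^L$. We do this so that $\Gamma^L$ projects monotonically onto $\partial G$ and is invariant under the quarter turn composed with $X_3\mapsto-X_3$. It lies on the boundary of $G\times(-L-2,L+2)$.

By Rad\'o's theorem in the form proved in \cite{Mee}, a Jordan curve which projects monotonically onto a convex plane curve bounds exactly one compact minimal surface, and the interior of this surface is a graph. Call this surface $M^L$. The Jacobi field $\nu_3$ is positive in the interior. By transversality, it is also positive at the points where $\Gamma^L$ is horizontal. By \eqref{eq:picone}, $M^L$ is strictly stable.

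2. By symmetry, $M^L$ passes through $0$ with a horizontal tangent plane. Along a subsequence $L\to\infty$, the surfaces converge smoothly to a minimiser bounded by four vertical lines. Let $\Sigma$ be its component through $0$. By minimality, $\Area(\Sigma\cap\{|X_3|\le R\})\le CR$ for $R\ge1$. By the monotonicity formula, $\Sigma$ must therefore contain one of the boundary lines, say $\ell$. The Jacobi field $\nu_3$ is positive in the interior of $\Sigma$ and vanishes on $\partial\Sigma$.

The boundary of the cylinder is flat near $\ell$, and $\Sigma$ is transversal to it. Hence, after a rigid motion and a dilation, $\ell$ is the $s$-axis and (ii) holds for all large $L$.

3. Let $\psi^L>0$ be the Jacobi field from (iii) on $M^L$. Let $\lambda_L$ be its value at the point of the graph over $(1,0)$. By the interior and boundary Harnack estimates, a subsequence of $\psi^L/(1+\lambda_L)$ converges smoothly on compact subsets of $\Sigma$ to a Jacobi field $\psi\ge0$.

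Suppose that $\lambda_L$ stays bounded. Then $\psi>0$ on $I_1$ and in the interior. Apply \eqref{eq:picone} to $g=\zeta\nu_3$, where $\zeta$ is a cutoff in the variable $X_3$ at scale $R$. We get
\[
\int_\Sigma\psi^2|\nabla(\zeta\nu_3/\psi)|^2=\int_\Sigma\nu_3^2|\nabla\zeta|^2\le C/R .
\]
So $\nu_3/\psi$ is a positive constant. This is impossible, because it vanishes on $I_1$.

Thus $\lambda_L\to\infty$. Then $\psi$ is positive in the interior and vanishes on $\partial\Sigma$. The Hopf lemma gives the inequality in (iii) for $\psi$, and hence for $\psi^L$ with $L$ large. We fix such an $L$.
\end{proof}

Let $Q=[0,3]\times[-3,3]$. We identify $Q$ with the graph of $u_*$ over it, and so regard it as a part of $M_0$. Fix a smooth convex domain $H$ such that
\[
(0,1)\times(-1,1)\subset H\subset(0,2)\times(-2,2),\qquad \partial H\cap\{x=0\}=S:=[-1,1].
\]
Fix also a smooth vector field $Y$ along $M_0$ with $Y\cdot\nu>0$ and $Y=e_y$ on $Q$. Choose $r_0>0$ such that $(P,r)\mapsto P+rY(P)$ is an embedding of $M_0\times[-r_0,r_0]$.

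The \emph{$Y$-graph} of a function $f$ on $M_0$ is the surface $\{P+f(P)Y(P)\}$. It is minimal exactly when $f$ solves a quasilinear elliptic equation. On $Q$ this is the minimal surface equation for $u=u_*+f$. For a small continuous function $\varphi$ supported in $(-\frac12,\frac12)$, let $\Gamma(\varphi)\subset\partial\Omega$ be the curve obtained from $\Gamma_0$ by replacing $S$ with $\{(0,s,\varphi(s)):s\in S\}$.

\begin{lemma}\label{lem:graph}
There is $\eta_0>0$ with the following property. If $\varphi\in C_c^\infty(-\frac12,\frac12)$ and $|\varphi|\le\eta_0$, then every minimiser for $\Gamma(\varphi)$ is the $Y$-graph of some $f\in C^\infty(M_0)$ with $|f|\le r_0$. If a family of such $\varphi$ is bounded in $C^\infty_{loc}$ outside a compact set $N\subset[-\frac12,\frac12]$, then the functions $f$ are bounded in $C^\infty_{loc}(M_0\setminus N)$.
\end{lemma}

\begin{proof}
As $\sup|\varphi|\to0$, the minimisers converge to $M_0$, by Theorem \ref{thm:reg} and uniqueness. The convergence is smooth away from the segment $[-\frac12,\frac12]$. So, outside a small neighbourhood of this segment, they are $Y$-graphs of functions which are small in $C^3$. The part lying in $H\times(-h_0,h_0)$ is area-minimising and is bounded by the graph of a smooth function on $\partial H$. It is therefore the graph of the solution of the Dirichlet problem. The last assertion follows from the local boundary and interior gradient estimates on convex domains and from Schauder estimates.
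\end{proof}

\section{Results for oscillating boundary curves}\label{sec:osc}

In this section we show how to replace a moving boundary arc by a fixed one without destroying a foliation by minimisers.

\subsection{Admissible families}

Suppose that $\Gamma(\varphi)$ has a unique minimiser and that it is nondegenerate. By Lemma \ref{lem:graph} and the implicit function theorem, the same holds for all data close to $\varphi$ in $C^\infty$, and the minimiser depends smoothly on the data.

\begin{definition}
Let $\varphi,\beta\in C_c^\infty(-\frac12,\frac12)$ satisfy $|\varphi|\le\eta_0$, $0\le\beta\le\eta_0$, $\beta\not\equiv0$ and $\varphi\beta\equiv0$. Let $J\subset[-1,1]$ be a compact interval of positive length. The triple $(\varphi,\beta,J)$ is \emph{admissible} if the following two conditions hold.

(A1) For each $\tau\in J$, the curve $\Gamma(\varphi+\tau\beta)$ has exactly one minimiser $M_\tau$, and it is nondegenerate.

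(A2) Write $M_\tau$ as the $Y$-graph of $f_\tau$, let $u_\tau=u_*+f_\tau$ on $Q$, and set $q(s,\tau)=(\partial_xu_\tau/W_\tau)(0,s)$. Then $\partial_\tau q>0$ on $\operatorname{supp}\beta\times J$.
\end{definition}

By the comparison principle, $\partial_\tau f_\tau\ge0$. This function solves the linearised equation and has boundary values $\beta$, so it is positive in the interior. On $Q$ we denote it by $v_\tau$. The Hopf lemma gives $v_\tau\ge cx$.

\begin{theorem}\label{thm:step}
Let $(\varphi,\beta+\beta',J)$ be admissible, where $\beta,\beta'\ge0$ and the sets $I=\{\beta>0\}$, $I'=\{\beta'>0\}$ are nonempty intervals with disjoint closures. Let $J'$ be a compact interval of positive length in the interior of $J$. Then there is a smooth function $T:\overline I\times\R\to J$ such that, with
\[
\varphi^\eps(s)=\varphi(s)+\beta(s)\,T(s,s/\eps),
\]
the triple $(\varphi^\eps,\beta',J')$ is admissible for all small $\eps>0$. As $\eps\to0$, the corresponding functions satisfy $f^\eps_\sigma\to f_\sigma$ and $\partial_\sigma f_\sigma^\eps\to\partial_\sigma f_\sigma$ in $C^\infty_{loc}(M_0\setminus\overline I)$, uniformly in $\sigma\in J'$.
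\end{theorem}

We keep these assumptions for the rest of the section. Constants may depend on the given family, but not on $\eps$ or $\sigma$.

Let us define $T$. Write $J=[\tau_-,\tau_+]$ and choose $\tau_-<\sigma_-<\sigma_+<\tau_+$ with $J'\subset(\sigma_-,\sigma_+)$. Let $h:J\to J$ be smooth, equal to the identity on $[\sigma_-,\sigma_+]$, constant near $\tau_\pm$, and such that $0\le h'\le1$. By (A2), the function $\mu=(1-q)/2\in(0,1)$ satisfies $\partial_\tau\mu<0$ on $\overline I\times J$. Set
\[
T\big(s,\tfrac12\mu(s,\tau)\big)=h(\tau),\qquad\tau\in J .
\]
Extend $T(s,\cdot)$ by constants to $[0,\frac12]$, and then to an even $1$-periodic function of $\xi\in\R$. We will use two consequences of this definition. Firstly,
\begin{equation}\label{eq:slope}
|\partial_\xi T|=\frac{4}{\partial_\tau q(s,T)}\qquad\text{where }T\in(\sigma_-,\sigma_+).
\end{equation}
Secondly, the measure $m(s,\tau)$ of $\{\xi\in[0,1]:T(s,\xi)>\tau\}$ equals $\mu(s,\tau)$ for $\tau\in(\sigma_-,\sigma_+)$. It is at most $\mu$ for larger $\tau$ and at least $\mu$ for smaller $\tau$. Define
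\[
d(s;\tau,\tau')=\beta(s)\Big(|\tau'-\tau|+\int_\tau^{\tau'}q(s,r)\,dr\Big),\qquad \bar d(s;\tau)=\int_0^1d(s;\tau,T(s,\xi))\,d\xi .
\]
Then $\partial_\tau\bar d=2\beta(\mu-m)$ almost everywhere. Hence
\begin{equation}\label{eq:flat}
\bar d(s;\cdot)\text{ attains its minimum over $J$ at every point of }[\sigma_-,\sigma_+].
\end{equation}
We set $d_0=\int_I\bar d(s;\sigma_-)\,ds$.

\subsection{Area estimates}

The surfaces $M_\tau$ foliate the region between $M_{\tau_-}$ and $M_{\tau_+}$. Their unit normals form a divergence-free vector field $z$. It is smooth on the closure of this region, except along the common part of the boundary curves, and $z_y\ge c_0>0$ over $Q$.

Let $u$ be a smooth function with $u_{\tau_-}\le u\le u_{\tau_+}$. Define $t(P)\in J$ by $u(P)=u_{t(P)}(P)$ for $P=(x,s)$ with $x>0$. Define the \emph{excess} of $u$ over a set $R$ by
\[
e(R)=\int_R(1-z\cdot\nu)\,W\,dx\,ds .
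\]
As $1-z\cdot\nu=\frac12|z-\nu|^2$ and $z_y\ge c_0$, we have
\begin{equation}\label{eq:area}
\int_RW\le C\big(|R|+e(R)\big).
\end{equation}
Let $F(P,\tau)=\int_{\sigma_-}^\tau v_r\nabla u_r/W_r\,dr$. The minimal surface equation gives $\dv_PF=W_\tau-W_{\sigma_-}$. Moreover $\nabla u=\nabla u_t+v_t\nabla t$, where $\nabla u_t$ means $\nabla u_\tau$ evaluated at $\tau=t$. So $F(\cdot,t(\cdot))$ is Lipschitz, and $(z\cdot\nu)W=W_{\sigma_-}+\dv[F(\cdot,t(\cdot))]$. For Lipschitz domains $R$ we obtain
\begin{equation}\label{eq:null}
e(R)=\int_R(W-W_{\sigma_-})-\int_{\partial R}F(\cdot,t)\cdot n .
\end{equation}

\begin{definition}
Fix a constant $C_0$. We denote by $\mathcal S_\eps$ the set of solutions $u\in C^\infty(\overline H)$ of the minimal surface equation such that $u_{\tau_-}\le u\le u_{\tau_+}$, $u=\varphi^\eps$ on $I$, the boundary values on $\partial H\setminus I$ have $C^2$ norm at most $C_0$, and $e(H)\le d_0+C_0\eps$.
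\end{definition}

The next lemma shows that the excess is concentrated in a layer of width $\eps$. We write $R_c=(0,c)\times I$.

\begin{lemma}\label{lem:excess}
If $u\in\mathcal S_\eps$, then $e(R_\eps)\ge d_0-C\eps$, and $e(H\setminus R_c)\le C\eps^2/c$ for $0<c\le\eps$.
\end{lemma}

\begin{proof}
1. For $s\in I$ we have $u(c,s)=\beta(s)t(c,s)+O(c)$ and $F((c,s),\tau)\cdot e_x=\beta(s)\int_{\sigma_-}^\tau q+O(c)$. Using $W\ge|u_x|$ in \eqref{eq:null}, we get
\[
e(R_c)\ge\int_Id\big(s;t(c,s),T(s,s/\eps)\big)\,ds-Cc .
\]
Divide $I$ into intervals of length $\eps$, up to a remainder of length less than $\eps$. On each of them, freeze the slow variable $s$ and the value $t(c,s)$. This changes the integrand by at most $C\eps+C\int|u_s(c,\cdot)|$, where the integral is taken over that interval. Now \eqref{eq:flat} gives
\begin{equation}\label{eq:layer}
e(R_c)\ge d_0-C\eps\Big(1+\int_I|u_s(c,s)|\,ds\Big),\qquad 0<c\le\eps .
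\end{equation}

2. Put $\omega(c)=e(H\setminus R_c)$. By \eqref{eq:area}, the graph $M$ of $u$ has bounded area. The function $x$ is harmonic on $M$. Testing its equation with $\min(x,2c)$ times a fixed cutoff shows that the integral of $|\nabla_Mx|^2$ over the part of $M$ above $R_{2c}$ is at most $Cc$. We also have $|u_s|\,dx\,ds=|\nu_s|\,d\mathcal H^2$ and $|\nu_s|\le|\nabla_Mx|$. By the Cauchy--Schwarz inequality and \eqref{eq:area},
\[
\frac1c\int_{R_{2c}\setminus R_c}|u_s|\le C\big(1+\sqrt{\omega(c)/c}\,\big).
\]
Averaging \eqref{eq:layer} over $(c,2c)$ with $c\le\eps/2$, we obtain
\[
e(R_{2c})\ge d_0-C\eps\big(1+\sqrt{\omega(c)/c}\,\big),\qquad\text{so}\qquad\omega(2c)\le C\eps\big(1+\sqrt{\omega(c)/c}\,\big).
\]
The finite number $B=\sup_{0<c\le\eps}c\,\omega(c)/\eps^2$ therefore satisfies $B\le C(1+\sqrt B)$, so $B\le C$. This is the second assertion. The first one follows by taking $c=\eps/2$ in the last display.
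\end{proof}

\begin{lemma}\label{lem:min}
Let $C_0$ be large and $\eps$ small. Let $\sigma\in J'$, and let the $Y$-graph $M$ of $f$ be any minimiser for $\Gamma(\varphi^\eps+\sigma\beta')$. Put $u=u_*+f$.

(i) We have $u\in\mathcal S_\eps$. As $\eps\to0$, $f-f_\sigma\to0$ in $C^\infty_{loc}(M_0\setminus\overline I)$, uniformly in $\sigma$ and $M$.

(ii) Let $\tilde u$ come from another minimiser for the same curve. For $\lambda\in[0,1]$, let $u^\lambda$ solve the minimal surface equation in $H$ with boundary values $(1-\lambda)u+\lambda\tilde u$. Then $u^\lambda\in\mathcal S_\eps$ and $|u^\lambda-u|\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
1. By the comparison principle, $M$ lies between $M_{\tau_-}$ and $M_{\tau_+}$. Adding to $M_\sigma$ the planar regions between the two boundary curves gives a competitor for $M$. Together with the divergence theorem for the bounded field $z$, this yields
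\[
\Area(M)\le\Area(M_\sigma)+\int_I\beta|T-\sigma|\,ds,\qquad\int_Mz\cdot\nu=\Area(M_\sigma)-\int_I\beta\int_\sigma^Tq\,dr\,ds,
\]
where $T=T(s,s/\eps)$. Subtracting and using \eqref{eq:flat},
\[
\int_M(1-z\cdot\nu)\le\int_Id(s;\sigma,T(s,s/\eps))\,ds\le d_0+C\eps .
\]
With Lemma \ref{lem:graph}, this gives $u\in\mathcal S_\eps$. By Lemma \ref{lem:excess}, it also gives $e(Q\setminus R_\eps)\le C\eps$.

2. Remove from $Q$ a small fixed rectangular neighbourhood of $\overline I$ whose closure misses $\overline{I'}$, and call the remainder $Q'$. On $Q'$ the gradient of $u$ is bounded, so
\[
\int_{Q'}v_t^2|\nabla t|^2=\int_{Q'}|\nabla u-\nabla u_t|^2\le C\eps .
\]
Recall that $v_t\ge cx$. Near the midpoint of $I'$ we even have $v_t\ge c$, and $t=\sigma$ on $I'$. We apply the Poincar\'e inequality on a connected region which reaches $I'$ and on which $v_t\ge c$. Near the rest of the $s$-axis we apply the Hardy inequality $\int_0^rg^2\le C\int_0^rx^2g_x^2+C\int_{r/2}^rg^2$. This gives $\|t-\sigma\|_{L^2(Q')}\le C\sqrt\eps$, and hence the same bound for $u-u_\sigma$.

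On $Q'$, the difference $u-u_\sigma$ solves a uniformly elliptic linear equation with uniformly smooth coefficients, and it vanishes for $x=0$. By elliptic estimates,
\begin{equation}\label{eq:close}
|u-u_\sigma|\le C\sqrt\eps\,x\qquad\text{on }\partial H\setminus S .
\end{equation}
If $\eps_j\to0$ and $\sigma_j\to\sigma$, any limit of the functions $f$ provided by Lemma \ref{lem:graph} agrees with $f_\sigma$ on $Q'$. By unique continuation it equals $f_\sigma$. This proves (i).

3. For (ii), the only point which does not follow directly from the maximum principle and the boundary values is the bound on the excess. Use \eqref{eq:null} with $R=H$. The function $u^\lambda$ minimises area, and area is convex, so the area term is at most the convex combination of the area terms of $u$ and $\tilde u$. On $S$ the three boundary terms coincide. On $\partial H\setminus S$, regard $F$ as a function of the height $y=u_\tau(P)$. Then $\partial_yF=\nabla u_\tau/W_\tau$ and $|\partial_y^2F|\le C/v_\tau\le C/x$. By \eqref{eq:close}, the boundary term of $u^\lambda$ differs from the convex combination by at most $C\int|u-\tilde u|^2/x\le C\eps$.
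\end{proof}

\subsection{The linearised equation}

In this subsection $\eps=\eps_j\to0$, and $u_j\in\mathcal S_{\eps_j}$ converge to $u_\sigma$ locally uniformly in $H$, for some $\sigma\in J'$. The convergence is then locally smooth. Set $\kappa(s)=\partial_\tau q(s,\sigma)/\beta(s)>0$ for $s\in I$, and
\[
\E_j(w)=\int_Ha(u_j)\nabla w\cdot\nabla w,\qquad\E(w)=\int_Ha(u_\sigma)\nabla w\cdot\nabla w+\int_I\kappa w^2\,ds .
\]
By \eqref{eq:slope}, over compact subsets of $I$ and at heights close to $\sigma\beta(s)$, the ratio of $|(\varphi^\eps)'|$ to $4/(\eps\kappa)$ is close to one. The next two lemmas show that $\E_j$ with the Dirichlet condition on $I$ converges to $\E$.

\begin{lemma}\label{lem:upper}
Let $\zeta$ be smooth and compactly supported in $[0,1)\times I$. There are Lipschitz functions $g_j\to\zeta$ in $L^2(H)$, supported in $\operatorname{supp}\zeta$ and vanishing on $I$, such that $\limsup\E_j(g_j)\le\E(\zeta)$.
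\end{lemma}

\begin{proof}
1. Let $M_j$ be the graph of $u_j$. We claim that
\begin{equation}\label{eq:curv}
\eps\int_{M_j}|A|\to0 .
\end{equation}
The total curvature of $\partial M_j$ is at most $C+\int_I|(\varphi^\eps)''|/(1+|(\varphi^\eps)'|^2)\,ds$. Here $\eps(\varphi^\eps)'=\beta T_\xi+O(\eps)$ and $\eps^2(\varphi^\eps)''=\beta T_{\xi\xi}+O(\eps)$. The function $T(s,\cdot)$ is monotone on $[0,\frac12]$ and constant near the endpoints, so $T_{\xi\xi}=0$ wherever $T_\xi=0$. By compactness, $\beta T_{\xi\xi}$ is small wherever $\beta T_\xi$ is small. Elsewhere the denominator tends to infinity. So the total curvature is $o(\eps^{-2})$. By the Gauss--Bonnet theorem, $\int_{M_j}|A|^2=o(\eps^{-2})$. The areas are bounded, and \eqref{eq:curv} follows.

2. Fix a small $\eta>0$. Let $\rho_0$ be a smooth function which equals $1$ on $[-\eta/2,\eta/2]$, is positive exactly on $(-\eta,\eta)$, and is monotone on each half-line. Put
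\[
\rho=\rho_0(u_j-u_\sigma),\qquad p=\partial_su_j,\qquad\gamma(s)=(1+C_1\eta)\,\eps\kappa(s)/4 .
\]
We choose $C_1$, independently of $\eta$, so that for large $j$ we have $\gamma|p|\ge1$ at the points of $I$ where $\zeta\rho\ne0$. Let $\theta$ be the truncation of $\gamma p$ to $[-1,1]$, and set $g_j=\zeta\rho(1-|\theta|)$. This function vanishes on $I$. Pointwise in $H$ we have $\rho\to1$ and $\theta\to0$.

We estimate the three terms of $\nabla g_j$ in the norm defined by $a(u_j)$. By dominated convergence, the energy of the term with $\nabla\zeta$ tends to $\int a(u_\sigma)\nabla\zeta\cdot\nabla\zeta$. The function $\rho$ is the restriction to $M_j$ of a fixed smooth function of $(x,s,y)$. So, by \eqref{eq:intrinsic}, the energy of the term with $\nabla\rho$ is at most $C_\eta|\{|u_j-u_\sigma|\ge\eta/2\}|$, which tends to zero. In the term with $\nabla\theta$, the part where the derivative falls on $\gamma$ is bounded by $C|\theta|$, so its energy also tends to zero. What remains has energy
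\[
D_j=\int_{\{\gamma|p|<1\}}\zeta^2\rho^2\gamma^2\,a(u_j)\nabla p\cdot\nabla p .
\]
This remaining term tends to zero locally uniformly in $H$. Once $D_j$ is known to be bounded, it is therefore asymptotically orthogonal to the first term.

3. Let $b=\partial_xu_j/W=-\nu_x$. The minimal surface equation gives $a(u_j)\nabla p=\partial_s(\nabla u_j/W)=(b_s,-b_x)$. Hence
\[
a(u_j)\nabla p\cdot\nabla p\;dx\wedge ds=dp\wedge db .
\]
Put $\alpha=\zeta^2\rho^2\gamma$. On $M_j$ we have $|\alpha|+|\nabla\alpha|\le C_\eta\eps$ and $|\nabla b|\le|A|$. On $\{\gamma|p|<1\}$ we have $\gamma\,dp=d\theta-\theta\,d\kappa/\kappa$. By Stokes' theorem and \eqref{eq:curv},
\[
D_j=\int_H\alpha\,d\theta\wedge db+o(1)=\int_{\partial H}\alpha\theta\,db+o(1).
\]
The last integral is taken over the intervals of $I$ on which $\rho>0$, and there are two of them in each period. On each such interval, $\theta$ is constantly $1$ or $-1$, and $\rho$ increases from $0$ to $1$ and then decreases to $0$. Integrating by parts and using $|b|\le1$, we bound its contribution by $\int|d\alpha|\le2\max(\zeta^2\gamma)+O(\eps^2)$. Summing, we get
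\[
\limsup D_j\le(1+C_1\eta)\int_I\kappa\zeta^2\,ds .
\]
A diagonal argument with $\eta\to0$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $w_j$ be Lipschitz functions which vanish on $I$ and are supported in a fixed compact subset of $[0,1)\times I$. Suppose that $w_j\to w$ in $L^2(H)$ and that $\E_j(w_j)$ is bounded. Then $w\in W^{1,2}(H)$ and $\liminf\E_j(w_j)\ge\E(w)$.
\end{lemma}

\begin{proof}
Lower semicontinuity on compact subsets of $H$ shows that $w\in W^{1,2}(H)$ and accounts for the first term of $\E(w)$. We fix a large number $K$ and find the second term in the layer $\{x<(K+2)\eps\}$.

1. Let $G_j$ be the set of $s\in I$ such that the normal of the graph of $u_j$ satisfies $\nu_y\ge c_0/4$ on $[K\eps,\frac12]\times\{s\}$. If $s\notin G_j$, then $\nu_y<c_0/4$ at some point $(r,s)$ with $K\eps\le r\le\frac12$. By the Heinz estimate, $\nu_y<c_0/2$ on an intrinsic disc of radius $cr$. So the excess over the disc with centre $(r,s)$ and radius $r/2$ is at least $cr^2$. Apply the Vitali covering lemma to the intervals $(s-r,s+r)$. By Lemma \ref{lem:excess}, the selected radii satisfy $K\eps\sum r_n\le\sum r_n^2\le C\eps$. Hence $|I\setminus G_j|\le C/K$.

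Let $\bar w_j(s)$ be the mean of $w_j(\cdot,s)$ over $(K\eps,(K+1)\eps)$. For $s\in G_j$, the gradient of $u_j$ is bounded on $[K\eps,\frac12]\times\{s\}$, so $a(u_j)$ is uniformly elliptic there. Thus $\bar w_j$ differs in $L^2(G_j)$ by at most $C\sqrt r$ from the mean of $w_j$ over $x\in(r,2r)$. Likewise, $|u_j(K\eps,s)-u_j(r,s)|\le Cr$ on $G_j$. Letting $j\to\infty$ and then $r\to0$, we get
\begin{equation}\label{eq:trace}
\int_{G_j}|\bar w_j-w(0,\cdot)|^2\to0,\qquad\sup_{s\in G_j}|u_j(K\eps,s)-\sigma\beta(s)|\to0 .
\end{equation}

2. Fix a compact interval $I_0\subset I$ whose interior contains the projections of the supports of the $w_j$. Call an interval $L=[i\eps,(i+1)\eps]\subset I_0$, $i\in\mathbb Z$, \emph{good} if it meets $G_j$ and
\[
\int_{(0,(K+2)\eps)\times L}\min(1,x/\eps)^2\,de\le K\eps^2 .
\]
By Lemma \ref{lem:excess}, the sum of these integrals over all $L$ is at most $\int_0^\eps2c\,\eps^{-2}e(H\setminus R_c)\,dc\le C\eps$. So the intervals which are not good have total length at most $C/K$.

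Let $\E_L$ be the part of $\E_j(w_j)$ coming from $(0,(K+2)\eps)\times L$. We claim that, uniformly over good intervals,
\begin{equation}\label{eq:cell}
\E_L\ge(1-o(1))\int_L\kappa\bar w_j^2\,ds .
\end{equation}
Summing \eqref{eq:cell}, using \eqref{eq:trace}, and letting $j\to\infty$ and then $K\to\infty$ proves the lemma. It suffices to prove the claim along a subsequence of an arbitrary sequence of good intervals converging to a point $s_0\in I_0$.

3. Choose $s_j\in L\cap G_j$. Translate the point $(0,i\eps,u_j(K\eps,s_j))$ to the origin and dilate by $1/\eps$. This does not change the energies. The rescaled graphs are minimisers. By \eqref{eq:trace}, their boundaries converge smoothly to the lines in the plane $x=0$ which are parallel to $e_y$ and pass through the points $\mathbb Z\pm\frac12\mu(s_0,\sigma)$. By Theorem \ref{thm:reg}, a subsequence converges smoothly up to the boundary to a minimiser $\Sigma$ in the half-space.

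Let $Z=(0,K+2)\times(0,1)$. As $s_j\in G_j$ and $K$ is large, the Heinz estimate bounds the rescaled functions and their gradients on a neighbourhood of $[K,K+1]\times[0,1]$. As $L$ is good, \eqref{eq:area} bounds the area of their graphs over each compact subset of $Z$. By the monotonicity formula, their oscillation is then locally bounded in $Z$. By the interior gradient estimate, they converge locally smoothly in $Z$ to a finite function $U$. So $\Sigma\cap(Z\times\R)$ is the graph of $U$.

4. Let $\ell$ be one of the two boundary lines over $(0,1)$. Translate $\Sigma$ by $-y\,e_y$ and let $y\to\pm\infty$. Since $U$ is finite, the translated subgraphs converge in $Z\times\R$ to the empty set in one case and to the whole set in the other. So near $\ell$ the two limit surfaces lie in the plane $x=0$, on opposite sides of $\ell$. The convergence is smooth by Theorem \ref{thm:reg}. Hence $\nu_x$ tends to $1$ at one end of $\ell$ and to $-1$ at the other.

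In particular, the component of $\Sigma$ containing $\ell$ does not lie in the plane $x=0$. It is therefore transversal to this plane, so $\nu_s\ne0$ on $\ell$, and near $\ell$ it is the graph of $U$. Let $(l,r)$ be the Fermi coordinates along $\ell$, with $l$ the arclength and $r$ the distance to the boundary. The Jacobi field $\nu_y$ is positive for $r>0$ and vanishes on $\ell$, so $k(l)=\partial_r\nu_y(l,0)>0$. By the symmetry of the second fundamental form, $k$ is the speed at which $\nu$ rotates along $\ell$. Hence $|\nu_s|k=|\partial_l\nu_x|$. Given $\eta>0$, we can therefore choose a compact segment $\Lambda\subset\ell$ with
\begin{equation}\label{eq:turn}
\int_\Lambda|\nu_s|\,k\,dl\ge2-\eta .
\end{equation}

5. Use Fermi coordinates on the rescaled graph of $u_j$ along the boundary arc converging to $\Lambda$. On this arc $\nu_y=|\nu_s|/|(\varphi^\eps)'|$. By \eqref{eq:slope} and smooth convergence, there is a small $r_1>0$ such that for large $j$
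\[
\nu_y(l,r)\ge(1-\eta)\Big(\tfrac14\eps\kappa(s_0)|\nu_s(l)|+k(l)\,r\Big)\qquad\text{on }\Lambda\times[0,r_1],
\]
where $\nu_s$ and $k$ on the right refer to $\Sigma$. If $g(0)=0$ and $B,k>0$, the Cauchy--Schwarz inequality gives $\int_0^{r_1}(B+kr)^2g'(r)^2\,dr\ge Bk\,g(r_1)^2$. By \eqref{eq:intrinsic}, the energy of $w_j$ in this strip is therefore at least
\[
(1-C\eta)\,\frac{\eps\kappa(s_0)}4\int_\Lambda|\nu_s|\,k\,w_j(l,r_1)^2\,dl .
\]

The strips belonging to the two lines are disjoint. The two arcs $\{r=r_1\}$ and the square $(K,K+1)\times(0,1)$ lie over a fixed connected Lipschitz subdomain of $Z$ on which the gradients of the rescaled functions are bounded. By the Poincar\'e and trace inequalities, $w_j$ differs from a single constant by at most $C_\eta\E_L^{1/2}$ in $L^2$ on these arcs and on the square. Adding the contributions of both lines, using \eqref{eq:turn} and returning to the original variables, we obtain
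\[
\E_L\ge(1-C\eta)\,\kappa(s_0)\int_L\bar w_j^2\,ds-C_\eta\,\eps\,\E_L .
\]
As $\eta$ is arbitrary, this proves \eqref{eq:cell}.
\end{proof}

\begin{proposition}\label{prop:robin}
Let $w_j\in C^\infty(\overline H)$ be uniformly bounded solutions of $\dv(a(u_j)\nabla w_j)=0$ which vanish on $I$. Then a subsequence converges in $L^2(H)$ to a function $w\in C^\infty(H\cup I)$ satisfying
\begin{equation}\label{eq:robin}\tag{R}
\dv(a(u_\sigma)\nabla w)=0\ \text{ in }H,\qquad a(u_\sigma)\nabla w\cdot e_x=\kappa w\ \text{ on }I .
\end{equation}
\end{proposition}

\begin{proof}
Interior estimates give the convergence and the equation in $H$. Take $\zeta$ and $g_j$ as in Lemma \ref{lem:upper}. Let $\chi$ be a cutoff which is compactly supported in $[0,1)\times I$ and equals $1$ near $\operatorname{supp}\zeta$. By the Caccioppoli inequality, $\E_j(\chi w_j)\le C$. As $g_j$ vanishes on $\partial H$, it is $\E_j$-orthogonal to $\chi w_j$. For every $\lambda\in\R$, the two lemmas give
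\[
\E(\zeta+\lambda\chi w)\le\liminf\E_j(g_j+\lambda\chi w_j)\le\E(\zeta)+C\lambda^2 .
\]
Hence $\int_Ha(u_\sigma)\nabla w\cdot\nabla\zeta+\int_I\kappa w\zeta=0$. This is the weak form of \eqref{eq:robin}, and smoothness up to $I$ follows from elliptic regularity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

\begin{proof}
1. We first prove a uniqueness statement for the limit problem. Let $w$ be a bounded solution on $M_0$ of the equation linearised at $f_\sigma$. Suppose that $w$ is smooth except possibly at the endpoints of $I$, vanishes on $\partial M_0\setminus\overline I$, and satisfies \eqref{eq:robin}. We claim that $w=0$.

Let $g=w\,Y\cdot\nu$ and $\psi=\partial_\sigma f_\sigma\,Y\cdot\nu$ be the corresponding Jacobi fields on $M_\sigma$. On $I$ we have $a(u_\sigma)\nabla v_\sigma\cdot e_x=\partial_\tau q=\kappa v_\sigma$. So $v_\sigma$ also satisfies \eqref{eq:robin}, and $\partial_n(g/\psi)=0$ along this arc. Let $\zeta$ be a cutoff vanishing near its two endpoints. We apply \eqref{eq:picone} to $\zeta g$ and integrate by parts on the left. The boundary terms cancel, and
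\[
\int_{M_\sigma}\psi^2|\nabla(\zeta g/\psi)|^2=\int_{M_\sigma}g^2|\nabla\zeta|^2 .
\]
For logarithmic cutoffs the right side tends to zero, so $g/\psi$ is constant. On $I'$ we have $g=0<\psi$. Hence $w=0$.

In the remaining steps we argue along arbitrary sequences $\eps_j\to0$ and $\sigma_j\to\sigma$ in $J'$.

2. Suppose that $\Gamma(\varphi^{\eps_j}+\sigma_j\beta')$ has two different minimisers, given by $f_j$ and $\tilde f_j$. Let $\delta_j=\sup|\tilde f_j-f_j|$ and $w_j=(\tilde f_j-f_j)/\delta_j$. By Lemma \ref{lem:min}(i) and Schauder estimates, a subsequence of $w_j$ converges in $C^\infty_{loc}(M_0\setminus\overline I)$ to a solution $w$ of the linearised equation which vanishes on $\partial M_0\setminus\overline I$. By the maximum principle in $H$, the function $|w_j|$ attains the value $1$ on the closure of $M_0\setminus\overline H$. This compact set misses $\overline I$, so $w\ne0$.

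With the notation of Lemma \ref{lem:min}(ii), on $H$ we have
\[
w_j=\int_0^1w_j^\lambda\,d\lambda,\qquad w_j^\lambda=\delta_j^{-1}\partial_\lambda u_j^\lambda .
\]
Each $w^\lambda_j$ solves the equation linearised at $u_j^\lambda\in\mathcal S_{\eps_j}$, vanishes on $I$, and is bounded by $1$. Let $\mathcal K$ be the set of solutions of \eqref{eq:robin} which are bounded by $1$. It is convex, and it is closed in $L^2(H)$ by the Caccioppoli inequality. By Proposition \ref{prop:robin}, the distance from $w_j^\lambda$ to $\mathcal K$ tends to zero uniformly in $\lambda$. Therefore $w|_H\in\mathcal K$, which contradicts Step 1. So for small $\eps$ the minimiser is unique for every $\sigma\in J'$.

3. Suppose that the minimiser is degenerate for each $j$. Take solutions $w_j$ of the linearised equation with zero boundary values and $\sup|w_j|=1$. As in Step 2, they have a nonzero limit. It satisfies \eqref{eq:robin} by Proposition \ref{prop:robin}, again contradicting Step 1. Thus (A1) holds for small $\eps$, and $f_\sigma^\eps$ depends smoothly on $\sigma$.

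4. The derivative $w_j=\partial_\sigma f^{\eps_j}_{\sigma}|_{\sigma=\sigma_j}$ solves the linearised equation with boundary values $\beta'$. These functions are uniformly bounded, since otherwise $w_j/\sup|w_j|$ would lead to the same contradiction as in Step 3. Any limit of them satisfies \eqref{eq:robin} and agrees with $\partial_\sigma f_\sigma$ on $\partial M_0\setminus\overline I$. By Step 1 it equals $\partial_\sigma f_\sigma$.

Together with Lemma \ref{lem:min}(i), this proves the convergence stated in the theorem. As $\overline{I'}$ is disjoint from $\overline I$, condition (A2) on $\overline{I'}\times J'$ passes from the given family to the new one for small $\eps$.
\end{proof}

\section{Results for the limit curve}\label{sec:limit}

\subsection{Existence of a continuous family}

If $\Gamma\subset\partial\Omega$ is a Jordan curve bounding a region $D$, the boundary condition in Problem \eqref{PP} means that $\partial M=-\partial[D]$. This makes sense whether or not $\Gamma$ has finite length.

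\begin{theorem}\label{thm:main}
There exist a bounded convex domain $\Omega\subset\R^3$, a Jordan curve $\Gamma\subset\partial\Omega$ which is smooth except at one point, and a continuous map $\Psi:\overline{\mathbb D}\times[0,1]\to\overline\Omega$, where $\mathbb D$ is the unit disc, with the following properties.

(i) Each $\Psi(\cdot,\tau)$ is a homeomorphism onto a disc $M_\tau$ with boundary $\Gamma$. Away from the singular point of $\Gamma$, it is a smooth embedded minimal surface with boundary.

(ii) $\Psi$ is a $C^1$ diffeomorphism of $\mathbb D\times(0,1)$ onto an open subset of $\Omega$.

(iii) Every $M_\tau$ has finite area and solves Problem \eqref{PP}.
\end{theorem}

\begin{proof}
1. Multiply $\beta_1$ by a constant so that $\beta_1\le\eta_0$. By Lemma \ref{lem:base}, the triple $(0,\beta_1,[-2r,2r])$ is admissible for some small $r>0$. Put $J_k=(1+\frac1k)[-r,r]$ and $\varphi_1=0$.

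We construct admissible triples $(\varphi_k,\beta_k,J_k)$ such that $\{\beta_k>0\}=I_k$ and $\varphi_k$ vanishes outside $I_1\cup\dots\cup I_{k-1}$. We denote the corresponding functions by $f^k_\tau$. Let $N_k$ be $M_0$ with the part $\{x^2+s^2<4^{-k}\}$ of $Q$ removed. It is a compact set disjoint from $\overline{I_k}$. Fix an interior point $P_0\in N_1$ and $c>0$ such that $\partial_\tau f^1_\tau(P_0)\ge2c$ on $J_1$.

2. Suppose that the $k$-th triple is given. The function $v_\tau$ vanishes on the $s$-axis near $\overline{I_{k+1}}$. By the Hopf lemma, $\partial_\tau q=a(u_\tau)\nabla v_\tau\cdot e_x>0$ on $\overline{I_{k+1}}\times J_k$. So $(\varphi_k,\beta_k+\beta_{k+1},J_k)$ is admissible whenever $\beta_{k+1}$ is a sufficiently small positive multiple of a smooth nonnegative function which is positive exactly on $I_{k+1}$.

Theorem \ref{thm:step} then gives an admissible triple $(\varphi_{k+1},\beta_{k+1},J_{k+1})$ with $|\varphi_{k+1}-\varphi_k|\le\beta_k$. Choosing first $\beta_{k+1}$ and then $\eps$ small enough, we ensure that $\beta_{k+1}\le2^{-k}$ and
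\begin{equation}\label{eq:cauchy}
\|f^{k+1}_\tau-f^k_\tau\|_{C^k(N_k)}+\|\partial_\tau f^{k+1}_\tau-\partial_\tau f^k_\tau\|_{C^k(N_k)}\le2^{-k}c,\qquad\tau\in J_{k+1}.
\end{equation}

3. The boundary data $\varphi_k+\tau\beta_k$ converge uniformly to a continuous function $\varphi$ which does not depend on $\tau$ and is smooth except at $s=0$. Let $\Gamma=\Gamma(\varphi)$.

For $\tau\in[-r,r]$, by \eqref{eq:cauchy}, the functions $f^k_\tau$ converge in $C^\infty_{loc}(M_0\setminus\{0\})$, together with their $\tau$-derivatives, to a function $f_\tau$. They converge uniformly on $\partial H$, and hence on $\overline H$ by the maximum principle. Thus
\[
\Psi(P,\tau)=P+f_\tau(P)Y(P)
\]
is continuous on $M_0\times[-r,r]$. From now on $M_\tau$ denotes the $Y$-graph of $f_\tau$. It is an embedded minimal disc with boundary $\Gamma$ and with interior in $\Omega$.

The function $\partial_\tau f_\tau\ge0$ solves the linearised equation, and $\partial_\tau f_\tau(P_0)\ge c$ by \eqref{eq:cauchy}. By the strong maximum principle, it is positive in the whole interior. After identifying the reference disc with $\overline{\mathbb D}$ and $[-r,r]$ with $[0,1]$, we obtain (i) and (ii).

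4. Let $M^k_\tau=\partial[E^k_\tau]-[D^k_\tau]$ be the $Y$-graph of $f_\tau^k$. Its area is at most $\mathcal H^2(\partial\Omega)$. The sets $E^k_\tau$ and $D^k_\tau$ converge in measure to sets $E_\tau$ and $D$. Therefore $M_\tau=\partial[E_\tau]-[D]$ has finite area and is admissible in Problem \eqref{PP}.

Let $M'$ be any other admissible surface. Then $M'+[D]-[D^k_\tau]$ has the same boundary as $M^k_\tau$. Hence
\[
\Area(M_\tau)\le\liminf_{k\to\infty}\Area(M^k_\tau)\le\Area(M')+\lim_{k\to\infty}\mathcal H^2(D\triangle D^k_\tau)=\Area(M').
\]
This proves (iii).
\end{proof}

\begin{remark}
By \cite{HS}, the conclusion fails for every curve which is smooth everywhere, so the number of singular points is optimal. Near its singular point, our curve lies in a plane and is the graph of a continuous function. The proof gives no lower bound for the wavelength $\eps$ chosen at each step, so it does not control the length of $\Gamma$. We do not know whether there is a rectifiable example.
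\end{remark}

\subsection{The least gradient problem}

A solution of the least gradient problem with boundary datum $g$ is a minimiser of $\int_\Omega|Du|$ among the functions $u\in BV(\Omega)$ with trace $g$.

\begin{corollary}\label{cor:lg}
Let $\Omega$ and $D$ be as above. The least gradient problem with datum $\chi_D$ has a solution $u\in C(\Omega)$, with values in $[0,1]$, which is $C^1$ and has no critical points on the nonempty open set $\{0<u<1\}$. For every increasing homeomorphism $\Theta$ of $[0,1]$, the function $\Theta\circ u$ is also a solution.
\end{corollary}

\begin{proof}
Let $u=\int_0^1\chi_{E_\tau}\,d\tau$. This function equals $1-\tau$ on $M_\tau$, and it equals $1$ and $0$ on the two sides of the foliated region. By Theorem \ref{thm:main}(ii), it has the stated regularity. The function $\Theta\circ u$ lies between $\chi_{E_0}$ and $\chi_{E_1}$, and both of these have trace $\chi_D$. Up to null sets, its superlevel sets at levels in $(0,1)$ are the sets $E_\tau$. By the coarea formula, its total variation equals the minimum in Problem \eqref{PP}. If another function has trace $\chi_D$, then so do the characteristic functions of almost all of its superlevel sets at levels in $(0,1)$. By the coarea formula, its total variation is at least the same minimum.
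\end{proof}

\begin{remark}
It is stated in \cite[Theorem 1.1]{Gor} that, on a bounded convex domain of dimension at most seven, two solutions with the same trace agree outside the union of a set on which both are locally constant and a set of codimension at least one. The solutions $u$ and $u^2$ differ on an open set on which neither is locally constant. So in dimension three that statement needs a further assumption on the boundary datum. Our example does not affect the planar case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} G. Alberti, A. DeSimone, \emph{Wetting of rough surfaces: a homogenization approach}, Proc. R. Soc. A 461 (2005).

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975).

\bibitem{BM} S. Baldo, L. Modica, \emph{Non uniqueness for minimal graphs}, Indiana Univ. Math. J. 40 (1991).

\bibitem{Bee} M. Beeson, \emph{A real-analytic Jordan curve cannot bound infinitely many relative minima of area}, arXiv:math/0612001.

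\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.

\bibitem{Cou} R. Courant, \emph{Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}, Interscience, 1950.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gor} W. G\'orny, \emph{(Non)uniqueness of minimizers in the least gradient problem}, J. Math. Anal. Appl. 468 (2018); numbering as in arXiv:1709.02185.

\bibitem{GH} R. Gulliver, S. Hildebrandt, \emph{Boundary configurations spanning continua of minimal surfaces}, Manuscripta Math. 54 (1986).

\bibitem{HS} R. Hardt, L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. 110 (1979).

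\bibitem{Hei} E. Heinz, \emph{\"Uber die L\"osungen der Minimalfl\"achengleichung}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952).

\bibitem{JS} H. Jenkins, J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966).

\bibitem{Mee} W. H. Meeks III, \emph{Uniqueness theorems for minimal surfaces}, Illinois J. Math. 25 (1981).

\bibitem{Mor1} F. Morgan, \emph{A smooth curve in $\R^4$ bounding a continuum of area minimizing surfaces}, Duke Math. J. 43 (1976).

\bibitem{Mor2} F. Morgan, \emph{A smooth curve in $\R^3$ bounding a continuum of minimal manifolds}, Arch. Rational Mech. Anal. 75 (1981).

\bibitem{Mor3} F. Morgan, \emph{On finiteness of the number of stable minimal hypersurfaces with a fixed boundary}, Bull. Amer. Math. Soc. 13 (1985).

\bibitem{Nit} J. C. C. Nitsche, \emph{Lectures on Minimal Surfaces, Vol. 1}, Cambridge University Press, 1989.

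\bibitem{Tom} F. Tomi, \emph{On the local uniqueness of the problem of least area}, Arch. Rational Mech. Anal. 52 (1973).

\bibitem{Whi} B. White, \emph{The bridge principle for stable minimal surfaces}, Calc. Var. Partial Differential Equations 2 (1994); \emph{The bridge principle for unstable and for singular minimal surfaces}, Comm. Anal. Geom. 2 (1994).

\bibitem{Pre} \emph{A smooth regular Jordan curve bounding a one-parameter family of minimal disks}, preprint, arXiv:2612.24151 (2026).

\end{thebibliography}

\end{document}
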